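\documentclass{elsart}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Chaotic intermittency of a cracked rotor in the resonance region: a proof and a law for the laminar phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Jeffcott rotor with a breathing crack, coupled lateral and torsional modes, and a harmonic torque. Litak and Sawicki found numerically that its resonant response consists of laminar phases separated by beats, and left open whether it is chaotic. We prove that the full equations are intermittent and chaotic for open sets of weakly damped rotors at the edges of both resonance regions. The crack need not be small: the result holds for generic torque amplitudes and generic stiffness losses below $43.75\%$. All motions in an open set beat forever, and the intervals between beats obey an explicit sine map. When the amplitude of this map exceeds $3\pi/2$, the intervals realize a full shift and there are motions with a positive Lyapunov exponent. The proof is analytical.
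\end{abstract}

\end{frontmatter}

\section{Introduction}

A transverse fatigue crack opens and closes as a shaft turns. The resulting modulation of stiffness changes the vibration of the machine, and this change is used to detect the damage \cite{gasch}. To interpret an irregular signal, one needs to know whether the crack itself can produce it and which parameters it measures.

M\"uller \emph{et al.} \cite{muller} and Patel and Darpe \cite{patel} reported chaotic motions in simulations of cracked rotors. Sawicki \emph{et al.} \cite{sawicki} did so for a model with lateral--torsional coupling. El Arem and Ben Zid \cite{elarem} examined the breathing mechanism and the instabilities it causes. Litak and Sawicki \cite{LS} applied a harmonic torque to the coupled model. In two ranges of speed they observed laminar phases interrupted by beats, together with torsional oscillations of relaxation type. They deferred the question of chaos, and later studied rotor signals by multifractal methods \cite{LS2}. To our knowledge, the evidence for both intermittency and chaos in this model has remained numerical, and no law for the laminar phases is known.

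Several ideas used below come from other problems. Hughes and Proctor \cite{HP} obtained one-dimensional maps for interacting waves by matching short pulses to long quiet phases. The creation of chaos by a kick followed by long relaxation goes back to Zaslavsky \cite{zas}, and was made rigorous for external kicks by Wang and Young \cite{WY}. Our last step is the path-stretching form of the topological horseshoe, due to Kennedy and Yorke \cite{KY} and Papini and Zanolin \cite{PZ}.

In this paper we show that the rotor of \cite{LS} generates its own kicks. We calculate the return map from one beat to the next, with error estimates, and deduce sustained intermittency and chaos for the full equations.

\section{The model and equations of motion}

Let $q=(z,y)$ be the lateral displacement, $\psi$ the twist, $\Phi=\omega t+\psi$ the angle of the crack and $\theta=\Phi+\beta$ the angle of the unbalance. The lateral stiffness matrix is $kK(\Phi)$, where
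\begin{equation}
K=I-\delta H,\qquad
H(\Phi)=f(\Phi)\,{\bf T}\begin{pmatrix}1&0\\0&1/6\end{pmatrix}{\bf T}^{-1},\qquad
f=\frac{1+\cos\Phi}{2}.
\end{equation}
Here ${\bf T}$ is the rotation by $\Phi$, $f$ is the Mayes--Davies function \cite{mayes}, and $\delta$ is the relative loss of stiffness. The ratio $1/6$ is that of \cite{LS}, where $\delta=0.4$. The torque is taken synchronous, $T_0\sin\omega t$.

We keep the symbols of \cite{LS} for the mass $M$, polar moment $J_p$, eccentricity $\epsilon$, damping coefficients $C_l,C_t$ and natural frequencies $\omega_l,\omega_t$. Put $s=\omega t$, $Q=\sqrt{M/J_p}\,q$ and
\begin{gather*}
\Lambda=\frac{\omega_l^2}{\omega^2},\qquad \Omega=\frac{\omega_t}{\omega},\qquad
\gamma=\frac{C_l}{2M\omega},\qquad \gamma_t=\frac{C_t}{2J_p\omega},\\
\hat T=\frac{T_0}{J_p\omega^2},\qquad
\hat g=\frac{g}{\omega^2}\sqrt{\frac M{J_p}},\qquad
\hat\epsilon=\epsilon\sqrt{\frac M{J_p}} .
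\end{gather*}
With ${\bf u}=(\cos\theta,\sin\theta)$, ${\bf u}^\perp=(-\sin\theta,\cos\theta)$, ${\bf e}=(1,0)$ and $K_\Phi=dK/d\Phi$, the equations of motion are
\begin{align}
Q''+2\gamma Q'+\Lambda KQ&=-\hat g\,{\bf e}-\hat\epsilon\,{\bf u}'',\label{lat}\\
\psi''+2\gamma_t\psi'+\Omega^2\psi+\tfrac12\Lambda\,Q\cdot K_\Phi Q
&=\hat T\sin s+\hat\epsilon\,{\bf u}^\perp\!\cdot(\hat g\,{\bf e}+2\gamma Q'+\Lambda KQ).\label{tor}
\end{align}
These are Eqs.~(6)--(8) of \cite{LS}, with two misprints in Eq.~(7) corrected: the damping term, and the sign of $\ddot\theta\cos\theta$, which follows from the kinetic energy given there. We regard them as a flow on the extended phase space $\mathbb R^6\times(\mathbb R/4\pi\mathbb Z)$.

\section{Results of Analysis}

\subsection{Resonance regions and the main result}

Suppose that $\Omega$ is close to an integer $m\ge2$ and write $\hat T=(m^2-1)p$. The torque alone then moves the crack approximately according to
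\[
\Phi_0(s)=s+p\sin s .
\]
From now on $K$, $H$ and their derivatives are evaluated at $\Phi_0(s)$, and $\av{\cdot}$ is the mean over $0\le s\le4\pi$.

Let $\mu_1(\alpha)\le\mu_2(\alpha)\le\dots$ be the eigenvalues of
\begin{equation}
-X''=\mu KX,\qquad X(s+2\pi)=e^{2\pi i\alpha}X(s),\qquad X(s)\in\mathbb C^2.\label{eig}
\end{equation}
They are continuous in $\alpha$. For $\delta=0$ they are the numbers $(j+\alpha)^2$, $j\in\mathbb Z$, each taken twice. Put $\alpha_n=0$ for even $n$ and $\alpha_n=1/2$ for odd $n$. Since $(1-\delta)I\le K\le I$, the min--max principle gives
\begin{equation}
\frac{n^2}4\le\mu_{2n-1}(\alpha_n)\le\dots\le\mu_{2n+2}(\alpha_n)\le\frac{n^2}{4(1-\delta)}.\label{cluster}
\end{equation}
For $\delta<7/16$ these intervals are disjoint for $n=1,\dots,4$. We call $\mu_{2n-1}(\alpha_n)$ and $\mu_{2n+2}(\alpha_n)$ the \emph{edges} of the $n$th resonance region.

For the data of \cite{LS}, $\omega_l=210$ and $\omega_t=630$ rad/s. The intervals (\ref{cluster}) then correspond to speeds of about 163--210 rad/s for $n=2$ and 108--140 rad/s for $n=3$. Beats were seen at 193--201 and at 132 rad/s, where the integers nearest to $\omega_t/\omega$ are 3 and 5. We therefore treat
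\[
(n,m)=(2,3)\qquad\text{and}\qquad(n,m)=(3,5).
\]

The shape of a beat will be described by the solution of $\ell_0'''=-e^{\ell_0}$ defined by
\begin{equation}
\ell_0(\tau)=\tau-\frac12\int_{-\infty}^\tau(\tau-u)^2e^{\ell_0(u)}\,du .\label{pulse}
\end{equation}
As an equation for $\tau-\ell_0$, this is a contraction on non-negative bounded continuous functions on $(-\infty,-1]$. The solution extends to all $\tau$ because $\ell_0\le\tau$. It satisfies
\begin{equation}
\tau-e^\tau\le\ell_0\le\tau,\qquad |\ell_0'-1|\le e^\tau,\qquad|\ell_0''|\le e^\tau.\label{pb}
\end{equation}
Since $\ell_0''$ is negative and decreasing, $e^{\ell_0}\le Ce^{-|\tau|}$. Hence
\[
\kappa=\int_{-\infty}^\infty e^{\ell_0}\,d\tau=-\ell_0''(+\infty)
\]
is finite and positive. The function $U=-\ell_0'$ solves the Blasius equation $U'''+UU''=0$ and is the mixing layer of Lock \cite{lock}. Its known entrainment constant, about $0.876$, gives $\kappa\approx0.876^{-2}\approx1.30$. The proofs do not use this value.

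\medskip\noindent{\bf Theorem.} {\it
Let $(n,m)=(2,3)$ or $(3,5)$. Let $p$ lie outside a certain discrete subset of $\mathbb R$, and let $\delta\in(0,7/16)$ lie outside a finite set depending on $p$. Let $\Lambda_*$ be either edge of the $n$th region.

Fix $L>0$ and $\eta>0$. Take $b>0$ sufficiently small and put
\begin{equation}
\Theta=\frac\kappa b,\qquad a=\frac{b^2}\kappa\ln\frac{2\kappa^2}{Lb^2},\qquad D=10\ln\frac1b .\label{ab}
\end{equation}
Next take $\gamma>0$ sufficiently small, and any $g_1,\epsilon_1\ge0$ and $\beta$. There are numbers $\Lambda_\gamma,\Lambda_1$ and a sign $\varsigma$, with $\Lambda_\gamma\to\Lambda_*$ as $\gamma\to0$, such that the following holds for all sufficiently small $\nu>0$. Set
\begin{equation}
\begin{gathered}
\Lambda=\Lambda_\gamma+\nu\Lambda_1,\qquad\Omega=m+\varsigma\nu b,\qquad\gamma_t=\nu a,\qquad\hat T=(m^2-1)p,\\
(\hat g,\hat\epsilon)=\nu^3(g_1,\epsilon_1)\ \text{ if } n=2,\qquad
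(\hat g,\hat\epsilon)=\nu\,(g_1,\epsilon_1)\ \text{ if } n=3 .
\end{gathered}\label{par}
\end{equation}
Then the flow (\ref{lat})--(\ref{tor}) has a non-empty, bounded, open, forward invariant set $\mathcal U$ with the following properties, where $\tau=\nu s$.

{\rm(a)} Intermittency. Every motion in $\mathcal U$ has the form
\[
Q=\nu\bigl[X_p(s)+c\,e^{\ell(\tau)/2}v(s)+O(\nu)\bigr],
\]
with fixed periodic functions $X_p$, $v\not\equiv0$ and a fixed $c>0$. There are times $\tau_1<\tau_2<\dots\to\infty$ such that the envelope $e^{\ell/2}$ exceeds $1/2$ somewhere in $[\tau_k,\tau_k+2D]$ and is at most $b^5$ throughout $[\tau_k+2D,\tau_{k+1}]$.

{\rm(b)} Law of the laminar phases. The numbers $\varphi_k=b(\tau_{k+1}-\tau_k)$ satisfy
\begin{equation}
\bigl|\varphi_{k+1}-(\Theta-L\sin\varphi_k)\bigr|\le\eta\qquad\text{for all }k.\label{law}
\end{equation}

{\rm(c)} Chaos. Let $\mathcal J=\{j\in\mathbb Z:|\pi j-\Theta|\le L-\pi/2-2\eta\}$ have $N$ elements. For every two-sided sequence $(j_k)$ in $\mathcal J$ there is a motion, lying in $\mathcal U$ for all time, with $|\varphi_k-\pi j_k|<\pi/2$ for all $k\in\mathbb Z$. If $N\ge2$, the flow has an ergodic invariant measure in $\mathcal U$ whose entropy and sum of positive Lyapunov exponents are at least $b\ln N/(\Theta+L)$ per unit of $\tau$.

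These conclusions persist under sufficiently small changes of all the parameters in (\ref{lat})--(\ref{tor}).}
\medskip

If $L>3\pi/2$ and $\eta\le(2L-3\pi)/4$, then $N\ge2$ whatever the value of $\Theta$. The rest of this section proves the theorem.

\subsection{The lateral mode at an edge}

{\bf Lemma 1.} {\it Outside exceptional sets of $p$ and $\delta$ of the kind stated in the theorem, the four eigenvalues in (\ref{cluster}) are simple, and each real eigenfunction $v_0$ satisfies}
\[
G_0:=\av{v_0\cdot K_\Phi v_0\,e^{-ims}}\ne0 .
\]

\noindent{\it Proof.} We use the Rellich--Kato theorem \cite[Ch.~VII, Thm.~3.9]{kato}. For an analytic family of self-adjoint operators with fixed domain and compact resolvent, all eigenvalues and an orthonormal eigenbasis can be chosen analytic along the whole real parameter interval.

Apply this to $K^{-1/2}(-d^2/ds^2)K^{-1/2}$ with $\alpha=\alpha_n$ and $|\delta|<1$. By (\ref{cluster}), the four branches issuing from $n^2/4$ meet no other eigenvalues for $0\le\delta\le7/16$. Differentiating (\ref{eig}) at $\delta=0$ shows that their slopes are $n^2/4$ times the eigenvalues of the form $\av{w\cdot Hw}$ on the unperturbed eigenspace. Their eigenfunctions at $\delta=0$ are eigenvectors of this form.

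Identify $\mathbb R^2$ with $\mathbb C$. The unperturbed eigenspace is the sum of the two planes
\[
w=\iota\,(Ae^{ins/2}+Be^{-ins/2}),\qquad A,B\in\mathbb R,\qquad\iota=1\text{ or }i .
\]
The form does not couple these planes, because the cross terms are odd in $s$. Put $h_0=7/12$, $h=5\iota^2/12$, $c_1=c_3=1/4$ and $c_2=1/2$. Then
\begin{align}
w\cdot Hw={}&h_0f(\Phi)\,(A^2+B^2+2AB\cos ns)\nonumber\\
&+h\sum_{l=1}^3c_l\bigl[A^2\cos(l\Phi-ns)+2AB\cos l\Phi+B^2\cos(l\Phi+ns)\bigr].\label{form}
\end{align}
Use $e^{il\Phi_0}=\sum_jJ_{j-l}(lp)e^{ijs}$, where the $J_j$ are Bessel functions. The mean of (\ref{form}) has matrix $h_0\av fI+S$, with
\begin{gather*}
S_{11}=h\sum_lc_lJ_{n-l}(lp)=hc_n+O(p),\qquad
S_{22}=h\sum_lc_lJ_{-n-l}(lp)=O(p^3),\\
S_{12}=\frac{h_0}4\bigl[J_{n-1}(p)+J_{-n-1}(p)\bigr]+h\sum_lc_lJ_{-l}(lp).
\end{gather*}
By Table 1, $S_{12}$ is exactly of order $p$. The eigenvalues of $S$ are $hc_n+O(p)$ and $-S_{12}^2/(hc_n)+O(p^3)$. The two signs of $h$ thus give two numbers of order one with opposite signs, and two of order $p^2$ with opposite signs. All four are distinct for small $p\ne0$. The eigenvectors are $(1,B_*)$ and $(-B_*,1)$, with $B_*=S_{12}/(hc_n)+O(p^2)$.

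\begin{table}[htb]
\caption{Leading terms as $p\to0$. None vanishes for $h_0=7/12$, $h=\pm5/12$.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(n,m)$&$S_{12}$&$B_*$&$\Gamma$ for the vector $(1,B_*)$\\
\hline
$(2,3)$&$(h_0-h)p/8$&$(h_0-h)p/(4h)$&$(h_0-h)(h_0+3h)p/(8h)$\\
$(3,5)$&$-hp/8$&$-p/2$&$(2h-h_0)p^2/8$\\
\hline
\end{tabular}
\end{center}
\end{table}

At $\delta=0$ the quotient $G_0/\delta$ is a non-zero multiple of the coefficient $\Gamma$ of $\sin ms$ in the odd function
\begin{align*}
-w\cdot H_\Phi w={}&\tfrac12h_0\sin\Phi_0\,(A^2+B^2+2AB\cos ns)\\
&+h\sum_llc_l\bigl[A^2\sin(l\Phi_0-ns)+2AB\sin l\Phi_0+B^2\sin(l\Phi_0+ns)\bigr].
\end{align*}
For the vector $(-B_*,1)$ we get $\Gamma=h(m-n)c_{m-n}+O(p)$. For $(1,B_*)$, note that shifting a harmonic by $j$ costs a factor $O(p^{|j|})$, and that $\sin\Phi_0=\sin s+\frac p2\sin2s+O(p^2)$. Hence
\begin{align*}
\Gamma&=\tfrac12(h_0+3h)B_*+O(p^2)&&\text{for }(2,3),\\
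\Gamma&=\tfrac14h_0pB_*+hB_*^2+O(p^3)&&\text{for }(3,5),
\end{align*}
which gives the last column of Table 1.

The eigenpairs of $S$ can be chosen analytic in $p\in\mathbb R$. The differences of the four slopes and the four functions $\Gamma$ are then analytic and not identically zero, so their zeros form a discrete set. For any other $p$, the differences of the four branches and their four coefficients $G_0$ are analytic in $|\delta|<1$ and not identically zero. They have finitely many zeros in $[0,7/16]$. \hfill$\Box$

\medskip\noindent{\bf Lemma 2.} {\it Let the edge $\Lambda_*$ be simple. For small $\gamma>0$ there is $\Lambda_\gamma$, tending to $\Lambda_*$ as $\gamma\to0$, such that
\begin{equation}
X''+2\gamma X'+\Lambda_\gamma KX=0\label{lin}
\end{equation}
has the simple Floquet multiplier $(-1)^n$ and three multipliers of modulus less than one.}

\medskip\noindent{\it Proof.} At the lower edge, $\mu_{2n}(\alpha_{n-1})<\Lambda_*<\mu_{2n}(\alpha_n)$. At the upper edge, $\mu_{2n+1}(\alpha_n)<\Lambda_*<\mu_{2n+1}(\alpha_{n+1})$. In either case $\Lambda_*$ is also an eigenvalue of (\ref{eig}) for some $\alpha\in(0,1/2)$.

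The system $Y''+(\Lambda K-\gamma^2)Y=0$ is Hamiltonian, so its multipliers are the roots of a polynomial $(x^2-d_1x+1)(x^2-d_2x+1)$. At $(\Lambda,\gamma)=(\Lambda_*,0)$ we have just shown that $d_1=2(-1)^n$ and $d_2\in(-2,2)$. Being distinct, $d_1$ and $d_2$ are real analytic functions of $(\Lambda,\gamma)$ nearby.

The simple eigenvalue $\Lambda_*$ continues to an analytic function $\mu(\alpha)$, which is even in $\alpha-\alpha_n$ by complex conjugation. Differentiating $d_1(\mu(\alpha),0)=2\cos2\pi\alpha$ twice at $\alpha_n$ shows that $\partial d_1/\partial\Lambda\ne0$. We can therefore solve
\[
d_1(\Lambda_\gamma,\gamma)=2(-1)^n\cosh2\pi\gamma .
\]
The substitution $X=e^{-\gamma s}Y$ gives (\ref{lin}). Its multipliers are $(-1)^n$, $(-1)^ne^{-4\pi\gamma}$ and a pair of modulus $e^{-2\pi\gamma}$. \hfill$\Box$

\medskip
Let $v$ be the real solution of (\ref{lin}) with $v(s+2\pi)=(-1)^nv(s)$. Let $v^*$ be the corresponding solution of the adjoint equation, in which $\gamma$ is replaced by $-\gamma$. Normalize $v$, $v^*$ and $v_0$ to have mean square one. As $\gamma\to0$, every limit of $v$ or $v^*$ is an eigenfunction for $\Lambda_*$. With suitable signs, both therefore tend to $v_0$. Consequently, for small $\gamma$, we have $\av{v^*\cdot Kv}>0$, and
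\begin{equation}
G_1=\av{v\cdot K_\Phi v\,e^{-ims}}\to G_0,\qquad
G_2=\av{v^*\cdot K_\Phi v\,e^{-ims}}\to G_0 .\label{G}
\end{equation}
The functional $\Pi(X)=v^*\cdot X'-(v^*)'\cdot X+2\gamma v^*\cdot X$ is constant on solutions of (\ref{lin}). The number $\mathcal N=\Pi(v)$ is non-zero because the multiplier is simple.

\subsection{Amplitude equations}

Put $\lambda=-a+ib$.

\medskip\noindent{\bf Lemma 3.} {\it Fix $a$, $b$, a small $\gamma$, and $g_1,\epsilon_1,\beta$. One can choose $\Lambda_1$ and $\varsigma$ in (\ref{par}) with the following property. For every compact $\mathcal K\subset\mathbb R\times\mathbb C$ there are a constant $C_1$ and, for small $\nu$, smooth coordinates $(\ell,Z,W)\in\mathbb R\times\mathbb C\times\mathbb R^3$, $4\pi$-periodic in $s$, such that
\begin{equation}
\frac{d\ell}{d\tau}=1-\frac{\im Z}b+O(\nu),\qquad
\frac{dZ}{d\tau}=\lambda Z+e^{i\vartheta}e^\ell+O(\nu)\label{amp}
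\end{equation}
whenever $(\ell,Z)\in\mathcal K$ and $\|W\|\le C_1\nu$. There, $\|W\|$ is strictly decreasing if $\|W\|=C_1\nu$. The angle $\vartheta$ is independent of $a,b,g_1,\epsilon_1,\beta$ and tends to zero with $\gamma$.}

\medskip\noindent{\it Proof.} Substitute $Q=\nu X$ and $\psi=p\sin s+\nu(\psi_1+\chi)$, where
\[
\psi_1=-\frac{2p\,(a\cos s+m\varsigma b\sin s)}{m^2-1}.
\]
Uniformly on bounded sets, Eqs.~(\ref{lat})--(\ref{tor}) become
\begin{align*}
X''+2\gamma X'+\Lambda_\gamma KX&=F_0+\nu\bigl[F_1-\Lambda_1KX-\Lambda_\gamma(\psi_1+\chi)K_\Phi X\bigr]+O(\nu^2),\\
\chi''+m^2\chi&=\nu\bigl[F_2-2a\chi'-2m\varsigma b\chi-\tfrac12\Lambda_\gamma X\cdot K_\Phi X\bigr]+O(\nu^2).
\end{align*}
The second equation has been used to eliminate $\chi''$ from ${\bf u}''$. The functions $F_0(s)$, $F_1(s,\chi,\chi')$ and $F_2(s,X,X')$ are $2\pi$-periodic in $s$, affine in their other arguments, and independent of $\Lambda_1$.

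For $n=2$ we have $F_0=F_1=0$ and $F_2=F_2(s)$, and we put $X_p=0$. For $n=3$ the number 1 is not a multiplier, and we let $X_p$ be the unique $2\pi$-periodic response of (\ref{lin}) to $F_0$. Define
\[
x=\Pi(X-X_p)/\mathcal N,\qquad\zeta=(\chi'+im\chi)e^{-ims}.
\]
Let $W$ be real $4\pi$-periodic Floquet coordinates for the remaining part of $(X-X_p,X'-X_p')$. Then $X=X_p+xv+O(\|W\|)$ and $W'=\mathsf AW+O(\nu)$, where $\mathsf A$ is a constant stable matrix by Lemma 2. Taking a quadratic Lyapunov norm for $\mathsf A$ and a large $C_1$ proves the statement on $\|W\|$.

For $\|W\|\le C_1\nu$, the pair ${\bf y}=(x,\zeta)$ satisfies ${\bf y}'=\nu{\bf f}(s,{\bf y})+O(\nu^2)$. The components of ${\bf f}$ are the two square brackets at $W=0$, multiplied by $v^*/\mathcal N$ and by $e^{-ims}$ respectively. The standard periodic change of variables
\[
{\bf y}\mapsto{\bf y}-\nu\int_0^s\bigl({\bf f}(u,{\bf y})-\av{{\bf f}}({\bf y})\bigr)\,du
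\]
replaces ${\bf f}$ by its mean and leaves an error $O(\nu^2)$.

Consider the terms independent of $x$ in the first component of ${\bf f}$ and the terms linear in $x$ in the second. They are absent for $n=2$. For $n=3$ they change sign under $s\mapsto s+2\pi$, so they have mean zero. Since $\chi=\im(\zeta e^{ims})/m$, we obtain
\begin{align*}
\frac{dx}{d\tau}&=x\Bigl[r_0-\frac{\Lambda_1}{\mathcal N}\av{v^*\cdot Kv}-\frac{\Lambda_\gamma}{m\mathcal N}\im(\zeta\bar G_2)\Bigr]+O(\nu),\\
\frac{d\zeta}{d\tau}&=(-a+i\varsigma b)(\zeta-\zeta_0)-\tfrac12\Lambda_\gamma G_1x^2+O(\nu),
\end{align*}
with constants $r_0\in\mathbb R$ and $\zeta_0\in\mathbb C$ independent of $\Lambda_1$.

Take $\varsigma=-\operatorname{sign}\mathcal N$, and choose $\Lambda_1$ so that the last square bracket equals $1/2$ at $\zeta=\zeta_0$. On $x>0$ put
\[
x=c\,e^{\ell/2},\qquad c^2=\frac{m|\mathcal N|}{\Lambda_\gamma^2\,b\,|G_1G_2|},\qquad
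Z=-\frac{2\Lambda_\gamma b}{m|\mathcal N|}\,\bar G_2\,(\zeta-\zeta_0),
\]
and replace $Z$ by $\bar Z$ if $\varsigma=-1$. This gives (\ref{amp}) with $\vartheta=\varsigma\arg(G_1\bar G_2)$, which tends to zero by (\ref{G}). \hfill$\Box$

\subsection{One beat and one laminar phase}

We now study the limiting system
\begin{equation}
\ell'=1-\im Z/b,\qquad Z'=\lambda Z+e^\ell,\label{nf}
\end{equation}
where primes from here on denote $d/d\tau$. By (\ref{ab}), $a=O(b^2D)$, $a/b^2\to\infty$ as $b\to0$, and
\begin{equation}
\rho:=\kappa e^{-\kappa a/b^2}=\frac{Lb^2}{2\kappa}.\label{rho}
\end{equation}
We write $O^*(b^j)$ for a quantity bounded by $Cb^jD^C$, with $C$ depending only on $L$.

\medskip\noindent{\bf Lemma 4.} {\it Let $b$ be small, $\ell(0)=-D$ and $|Z(0)|\le2\rho$. Then $e^{\ell/2}>1/2$ somewhere in $[0,2D]$, and on this interval $\ell'$ differs from a decreasing function by $O^*(b^2)$. There is a time $\tau_R$ such that $\ell\le-D-\frac12$ on $[2D,\tau_R-1]$, $\ell'\ge\frac34$ on $[\tau_R-1,\tau_R+1]$, and $\ell(\tau_R)=-D$. Moreover,}
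\begin{equation}
b\tau_R=\Theta-L\,\frac{\im Z(0)}\rho+O^*(b),\qquad
\frac{Z(\tau_R)}\rho=e^{ib\tau_R}+O^*(b).\label{ret}
\end{equation}

\noindent{\it Proof.} Differentiating (\ref{nf}) gives two exact relations:
\begin{gather}
\ell'''+2a\ell''+|\lambda|^2(\ell'-1)=-e^\ell,\label{jerk}\\
P'=1-e^\ell/|\lambda|^2,\qquad\text{where }P=\ell+b^{-1}\im(Z/\lambda).\label{P}
\end{gather}

{\it The beat.} Initially $V:=\ell'(0)=1-\im Z(0)/b=1+O(b)$, and $\ell''(0)=-\im(\lambda Z(0))/b=O(b^2)$. We compare $\ell$ with
\[
\ell_V(\tau)=3\ln V+\ell_0\bigl(V(\tau-\tau_*)\bigr),\qquad\tau_*=(D+3\ln V)/V .
\]
This function is concave, solves $\ell_V'''=-e^{\ell_V}$, and has $\int_{\mathbb R}e^{\ell_V}=\kappa V^2$. By (\ref{pb}), the difference $\Delta=\ell-\ell_V$ and its first two derivatives are $O(b^2)$ at $\tau=0$.

On $[0,2D]$, as long as $|\Delta|+|\Delta'|+|\Delta''|\le1$, we have $\ell''=O(1)$ and $\ell'=O(D)$. Equation (\ref{jerk}) then gives
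\begin{equation}
|\Delta'''|\le Ce^{-|\tau-\tau_*|/2}|\Delta|+O^*(b^2).\label{diff}
\end{equation}
Put $w(\tau)=(1+\max(\tau-\tau_*,0))^2$. For $u\le\tau$ we have $(\tau-u)^2\le w(\tau)(1+|u-\tau_*|)^2$. Integrating (\ref{diff}) three times therefore yields
\[
\frac{|\Delta(\tau)|}{w(\tau)}\le O^*(b^2)+C\int_0^\tau(1+|u-\tau_*|)^4e^{-|u-\tau_*|/2}\,\frac{|\Delta(u)|}{w(u)}\,du .
\]
The integral of the kernel is bounded independently of $b$. Gronwall's inequality and (\ref{diff}) give $\Delta,\Delta',\Delta''=O^*(b^2)$, so these estimates hold on all of $[0,2D]$. Since $\ell_0(0)\ge-1$ and $e^{-1/2}>1/2$, the first two assertions follow.

Put $\tau_a=2D$. The tails of $e^{\ell_V}$ outside $[0,\tau_a]$ have integral $O(b^5)$. Hence
\begin{gather*}
\int_0^{\tau_a}e^\ell\,d\tau=\kappa V^2+O^*(b^2),\\
\ell(\tau_a)=-\tfrac12\kappa D^2(1+o(1)),\qquad\ell'(\tau_a)=-\kappa D(1+o(1)).
\end{gather*}
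Also $P(0)=-D+O(1)$. By (\ref{nf}) and (\ref{P}), the values at $\tau_a$ satisfy
\begin{equation}
Z_a=\kappa+O^*(b),\qquad\im Z_a=\kappa bD(1+o(1)),\qquad
P_a=-\frac{\kappa V^2}{b^2}+O^*(1).\label{exit}
\end{equation}

{\it The laminar phase.} For $\tau\ge\tau_a$ define
\[
\tilde Z=Z_ae^{\lambda(\tau-\tau_a)},\qquad
\tilde P=P_a+\tau-\tau_a,\qquad
\tilde\ell=\tilde P-b^{-1}\im(\tilde Z/\lambda).
\]
These functions solve (\ref{nf}) with the term $e^\ell$ removed. As long as $\ell\le-D+2$ and $\tau\le2\kappa/b^2$, that term is $O(b^{10})$, so
\begin{equation}
|Z-\tilde Z|=O(b^8),\qquad|\ell-\tilde\ell|+|\ell'-\tilde\ell'|=O(b^6).\label{close}
\end{equation}
Define $\tau_b$ by $\tilde P(\tau_b)=-2D$. Then
\begin{equation}
\tau_b=\kappa V^2/b^2+O^*(1)=\kappa/b^2+O(1/b).\label{tb}
\end{equation}
By (\ref{rho}), $|\tilde Z|=\rho(1+O^*(b))$ on $[\tau_b,\tau_b+2D]$. We follow $\tilde\ell$ over three intervals, in order to exclude an early second beat.

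(i) On $[\tau_a,\tau_a+1/b]$, the argument of $\tilde Z$ increases within $(0,\pi/2)$, and $|\tilde Z|\ge|Z_a|/2$. Thus $\im\tilde Z\ge\frac12\im Z_a>b$. So $\tilde\ell$ decreases and stays below $-2D$.

(ii) On $[\tau_a+1/b,\tau_b]$ we use the convex upper bound
\[
\tilde\ell\le E:=\tilde P+\frac{|\tilde Z|}{b|\lambda|}.
\]
Since $\arg(Z_a/\lambda)=-\pi/2+O^*(b)$,
\[
E(\tau_a)=\ell(\tau_a)+\frac{|Z_a|}{b|\lambda|}\bigl(1+\sin\arg(Z_a/\lambda)\bigr)=O^*(1).
\]
Because $a/b\to0$ and $a/b^2\to\infty$, it follows that
\[
E(\tau_a+1/b)=O^*(1)+\frac1b\Bigl(1-\frac{\kappa a}{b^2}(1+o(1))\Bigr)\le-2D .
\]
At the other end, $E(\tau_b)=-2D+O(1)$. Convexity gives $\tilde\ell\le-2D+O(1)$ on the whole interval.

(iii) On $[\tau_b,\tau_b+2D]$ we have $\tilde\ell'=1+O(b)$, and $\tilde\ell(\tau_b)=-2D+O(1)$.

Thus (\ref{close}) remains valid until $\ell$ reaches $-D+2$, which happens in the third interval. The level $-D$ is crossed in the stated manner at $\tau_R=\tau_b+D+O(1)$. The first formula in (\ref{ret}) follows from (\ref{tb}), from $V^2=1-2\im Z(0)/b+O(b^2)$, and from $2\kappa/b^2=L/\rho$. The second follows from (\ref{close}), because $\tilde Z(\tau_R)$ has modulus $\rho(1+O^*(b))$ and argument $b\tau_R+O^*(b)$. \hfill$\Box$

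\subsection{Proof of the theorem}

Let $\eta_1=\min(\eta,\frac12)/(1+L)$. Fix $b$ so small that Lemma 4 applies and both errors in (\ref{ret}) are below $\eta_1/2$. Let $\mathcal K$ be a compact neighbourhood of all the orbit segments $0\le\tau\le\tau_R+1$ in that lemma. For the full rotor consider the compact section
\[
\Sigma=\{\ell=-D,\ |Z|\le2\rho,\ \|W\|\le C_1\nu,\ s\in\mathbb R/4\pi\mathbb Z\}.
\]
Taking first $\gamma$ and then $\nu$ small makes the right-hand sides of (\ref{amp}) and (\ref{nf}) arbitrarily close on $\mathcal K$. By Gronwall's inequality, motions starting in $\Sigma$ then follow those of Lemma 4 arbitrarily closely, together with their first derivatives. After the initial instant they satisfy $\|W\|<C_1\nu$.

The crossing at $\tau_R$ is transverse, so it persists and defines a continuous map $R$ on $\Sigma$. Let $\varphi$ be $b$ times the elapsed slow time, which is also continuous on $\Sigma$. Then
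\begin{equation}
|\varphi-\Theta+L\im Z/\rho|\le\eta_1,\qquad
|(Z\circ R)/\rho-e^{i\varphi}|\le\eta_1.\label{true}
\end{equation}
In particular $R$ maps $\Sigma$ into its relative interior, and
\begin{equation}
|\varphi\circ R-\Theta+L\sin\varphi|\le\eta\qquad\text{on }\Sigma.\label{semi}
\end{equation}

The map $R$ is the first return to $\Sigma$, and hence is injective. Indeed, $\ell'\ge3/4$ on $\Sigma$, and on $[0,2D]$ the function $\ell'$ is within $1/4$ of a decreasing function. An earlier return would therefore force $\ell'\ge1/4$ from the start until that return, which is impossible.

Let $\mathcal U$ consist of all points reached at positive times from the interior of $\Sigma$. It is bounded and forward invariant, and it is open by transversality. Take the $\tau_k$ to be the times of the visits to $\Sigma$. Lemmas 3 and 4 give (a), and (\ref{semi}) gives (b).

For (c), choose $\eta_2\in(0,\pi/2)$ with $L(1-\cos\eta_2)\le\eta$. The intervals
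\[
I_j=[\pi j-\pi/2+\eta_2,\ \pi j+\pi/2-\eta_2],\qquad j\in\mathcal J,
\]
are disjoint and lie in $I_*=[\Theta-L+2\eta,\Theta+L-2\eta]$. Call a path in $\Sigma$ \emph{long} if the values of $\varphi$ on it cover $I_*$. By (\ref{true}), the segment from $Z=-2i\rho$ to $Z=2i\rho$, with $W=0$ and $s=0$, is long.

For each $j\in\mathcal J$, a long path has a subpath on which $\varphi$ runs through $I_j$ from end to end without leaving it. At its two ends, $\sin\varphi$ takes the values $\cos\eta_2$ and $-\cos\eta_2$. By (\ref{semi}), the image of this subpath under $R$ is again long. Induction gives nested compact subpaths, and hence an orbit following any prescribed one-sided sequence of intervals. To obtain a two-sided sequence, start at index $-k$, let $k\to\infty$, and use compactness with a diagonal argument.

Let $\Xi$ be the set of points on two-sided orbits of $R$ along which $\varphi\in\bigcup_jI_j$. It is compact, and the itinerary maps it continuously onto the full shift on $N$ symbols. The uniform Bernoulli measure lifts to an $R$-invariant measure on $\Xi$ with entropy at least $\ln N$. Some ergodic component also has entropy at least $\ln N$.

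By Abramov's formula \cite{abramov}, the entropy of the associated flow-invariant measure is that entropy divided by the mean return time. On $\Xi$ the return time is at most $(\Theta+L)/b$. By Ruelle's inequality \cite{ruelle}, the entropy of a compactly supported ergodic measure of a smooth flow is at most the sum of its positive Lyapunov exponents. This proves (c).

Finally, keep the coordinates fixed and change the parameters slightly. The vector field changes arbitrarily little on the compact set used above, so the same argument applies. \hfill$\Box$

\section{Discussion and Conclusions}

The proof identifies a mechanism for the beats. The crack makes a lateral mode parametrically unstable. The growing mode excites the nearly resonant torsional mode, which modulates the angle of the crack and shuts the instability off. The torsional oscillation then relaxes through the laminar phase, in qualitative agreement with \cite{LS}. Its small remainder changes the strength of the next beat, and hence the length of the next laminar phase.

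In physical units the law involves only three rates. They are the torsional detuning $\sigma=|\omega_t-m\omega|$, the torsional decay rate $d_t=C_t/(2J_p)$, and $r=\nu\omega$. The last is, to leading order, the growth rate of the squared lateral amplitude about the laminar motion. If the beats start at times $t_k$, then up to the error $\eta$,
\begin{equation}
\begin{gathered}
\sigma(t_{k+2}-t_{k+1})=\Theta-L\sin\bigl(\sigma(t_{k+1}-t_k)\bigr),\\
\Theta=\frac{\kappa r}\sigma,\qquad L=2\Theta^2e^{-\Theta d_t/\sigma}.
\end{gathered}
\end{equation}
The laminar phases last about $\kappa r/\sigma^2$, and the crack enters the law only through $r$. For $L<1$ the sine map is a contraction with a fixed point $\varphi_*$. Then (\ref{law}) gives $\limsup|\varphi_k-\varphi_*|\le\eta/(1-L)$, so the beats are almost equally spaced. For $L>3\pi/2$ there is chaos, with about $2L/\pi$ freely selectable lengths of the laminar phase when $L$ is large.

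In the region $n=3$, the constant $c$ does not depend on $g_1$. The deflection due to weight may therefore exceed the beats by any prescribed factor, which is the situation for which the Mayes--Davies function is intended. In the region $n=2$ the theorem requires weight and unbalance to be small compared with the beats.

Two limitations remain. First, the theorem is asymptotic, with $d_t\ll\sigma\ll r\ll\gamma\omega\ll\omega$, and its thresholds are not computed. It covers generic values of $\delta$ and $p$ around those of \cite{LS}, but it does not certify the particular parameter set simulated there. Second, intermittency and the sine law hold for every motion in $\mathcal U$, whereas the positive Lyapunov exponent is proved on an invariant subset, which need not attract. Stable patterns of beats may coexist with it, as they do in the sine map itself.

\end{document}
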